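# Faithful entanglement on many copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state is faithful if its entanglement can be detected by measuring the fidelity with some pure state. Gühne, Mao and Yu characterized this property for one copy, but a state that fails their criterion can become faithful when several copies are taken together. We determine exactly when this happens. All tensor powers of a bipartite state $\varrho$ are unfaithful if and only if $\varrho\le\sigma^\theta\otimes\tau^{1-\theta}$ for some local states $\sigma,\tau$ and some $\theta\in[0,1]$. This follows from a single-letter formula for the regularized singlet fraction, which can be evaluated by semidefinite programming. For two qubits, additional copies never activate faithfulness, and the singlet fraction is multiplicative above the classical threshold. We also disprove a hypothesis of Weilenmann *et al.* on activation by other states, and find the rate at which fidelities certify the Schmidt number.

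*Introduction.—* Entanglement is often certified by showing that a prepared state is close to a pure target state. Weilenmann *et al.* [1] called the states that can be detected in this way faithful. Gühne, Mao and Yu [2] then proved that maximally entangled targets suffice. A state of two $d$-level systems is therefore faithful exactly if its singlet fraction, or fully entangled fraction, exceeds $1/d$. They also gave an eigenvalue test for two qubits and linked the general problem to an NP-hard optimization over unitaries. Later work has enlarged the set of detected states by combining several fidelities [3,4].

The criterion of Ref. [2] refers to a single copy. Ref. [1] contains an unfaithful state of two qutrits whose tensor square is faithful, and shows that this cannot happen for states obeying the reduction criterion. To our knowledge, no characterization of the states that can be activated was known. Applying the criterion of Ref. [2] to all tensor powers leads to infinitely many non-convex problems of exponentially growing size.

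In this paper we replace these problems by one condition on a single copy. First, we determine the singlet fraction of $n$ copies up to a factor $e^{O(\sqrt n)}$, for every state in every dimension. Then we show that for two qubits the test of Ref. [2] stays exact for any number of copies, and that in higher dimensions our condition can be evaluated with semidefinite programs (SDPs). Finally, we discuss activation by other states and the Schmidt number.

*Fidelity witnesses and operator inequalities.—* Alice and Bob hold systems of dimensions $d_A$ and $d_B$, and $d=\max(d_A,d_B)$. We write $\|\cdot\|$ for the operator norm and $H(\sigma)=-\mathrm{Tr}\,\sigma\ln\sigma$ for the entropy. A target $|\psi\rangle$ with Schmidt coefficients $s_1\ge s_2\ge\dots$ defines the witness $s_1^2\mathbb 1-|\psi\rangle\langle\psi|$. For $X\ge0$ let

$$
f(X)=\max_{\psi\neq0}\frac{\langle\psi|X|\psi\rangle}{s_1(\psi)^2}. \tag{1}
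$$

Then $\varrho$ is faithful if and only if $f(\varrho)>1$. If $d_A=d_B$, the maximum is attained on a maximally entangled state [2], so $f=dF$, where $F$ is the singlet fraction. We call $\varrho$ *permanently unfaithful* if $f(\varrho^{\otimes n})\le1$ for all $n$, where Alice and Bob each hold their halves of all copies.

Both marginals of $|\psi\rangle$ are bounded by $s_1^2\mathbb 1$. Hence, for $P,Q\ge0$,

$$
X\le P\otimes\mathbb 1+\mathbb 1\otimes Q\quad\Longrightarrow\quad f(X)\le\mathrm{Tr}P+\mathrm{Tr}Q. \tag{2}
$$

This is the certificate of unfaithfulness used in Ref. [1].

A converse up to a factor of two follows from the little non-commutative Grothendieck inequality of Pisier and Haagerup [5]. It states that for a bounded linear map $u$ from a C\*-algebra to a Hilbert space there are states $\varphi_1,\varphi_2$ with

$$
\|u(x)\|^2\le\|u\|^2\,[\varphi_1(xx^\dagger)+\varphi_2(x^\dagger x)]\quad\text{for all }x.
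$$

We apply it to $u(x)=X^{1/2}\sum_{i\le d_A,\,j\le d_B}x_{ij}|ij\rangle$ on the $d\times d$ matrices, for which $\|u\|^2=f(X)$. This gives local states $\sigma',\tau'$ with

$$
X\le f(X)\,(\sigma'\otimes\mathbb 1+\mathbb 1\otimes\tau'). \tag{3}
$$

The sum in Eq. (2) is not preserved by tensor powers, but a product of local operators is. So we define

$$
g_\theta(\varrho)=\min\{\lambda:\ \varrho\le\lambda\,\sigma^\theta\otimes\tau^{1-\theta}\text{ for some states }\sigma,\tau\},\qquad G(\varrho)=\min_{0\le\theta\le1}g_\theta(\varrho), \tag{4}
$$

with $\sigma^0=\tau^0=\mathbb 1$. The minima exist by compactness; if a minimizing sequence has $\theta\to0$ or $\theta\to1$, one uses $\sigma^\theta\le\mathbb 1$ or $\tau^{1-\theta}\le\mathbb 1$. At the end points, $-\ln g_0$ and $-\ln g_1$ are the two conditional min-entropies [6]. By SDP duality,

$$
g_1(\varrho)=\max\{\mathrm{Tr}(\varrho\chi):\ \chi\ge0,\ \chi_A\le\mathbb 1\}, \tag{5}
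$$

and the same holds for $g_0$ with $\chi_B$ in place of $\chi_A$.

*Main result.—* The quantity $G$ governs all tensor powers.

**Observation 1.** *For every bipartite state $\varrho$ and every $n\ge1$,*

$$
\tfrac18\,e^{-4\sqrt n\,(1+\ln d)}\,G(\varrho)^n\ \le\ f(\varrho^{\otimes n})\ \le\ G(\varrho)^n. \tag{6}
$$

*In particular, $f(\varrho^{\otimes n})^{1/n}\to G(\varrho)$. The state $\varrho$ is permanently unfaithful if and only if there are states $\sigma,\tau$ and $\theta\in[0,1]$ such that*

$$
\varrho\le\sigma^\theta\otimes\tau^{1-\theta}. \tag{7}
$$

For the upper bound, take optimal $\theta,\sigma,\tau$. The inequality between the geometric and arithmetic means, applied to commuting operators, gives

$$
\varrho^{\otimes n}\le G^n(\sigma^{\otimes n})^\theta\otimes(\tau^{\otimes n})^{1-\theta}\le G^n\big[\theta\,\sigma^{\otimes n}\otimes\mathbb 1+(1-\theta)\,\mathbb 1\otimes\tau^{\otimes n}\big],
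$$

and Eq. (2) applies.

For the lower bound we describe the idea here and give the proof in Appendix A. Suppose that the optimum in Eq. (4) is attained at an interior point, and put $\Gamma=\sigma^\theta\otimes\tau^{1-\theta}$. Optimality of $\sigma$ and $\tau$ forces the top eigenspace of $\Gamma^{-1/2}\varrho\,\Gamma^{-1/2}$ to support a state $\omega$ whose marginals are exactly $\sigma$ and $\tau$. Optimality of $\theta$ forces $H(\sigma)=H(\tau)$. The typical subspaces of Alice and Bob then have almost the same dimension. Restricted to them, $(\Gamma^{-1/2}\omega\Gamma^{-1/2})^{\otimes n}$ has two nearly bounded marginals and an overlap of order $G^n$ with $\varrho^{\otimes n}$. Eq. (3) turns this into a bound on $f$.

Several ingredients have earlier counterparts. Frenkel *et al.* [7], following Bunth and Vrana [8], showed that weighted geometric means are the maximal operators whose tensor powers are dominated by those of two *fixed* operators. In our problem the local operators are free and may be correlated across the copies. Reading off marginals from a stationarity condition, and balancing entropies with weights $\theta$, are ideas familiar from quantum functionals of tensors [9]. The weights $\sigma^\theta\otimes\tau^{1-\theta}$ also occur in the interpolation of operator spaces [10].

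*General implications.—* First, Eq. (6) bounds the number of copies needed for activation. If $G>1$, then $\varrho^{\otimes n}$ is faithful whenever

$$
n\ge36\,(1+\ln d)^2/(\ln G)^2 .
$$

Second, for $d_A=d_B$ we obtain the regularized singlet fraction,

$$
\lim_{n\to\infty}F(\varrho^{\otimes n})^{1/n}=G(\varrho)/d .
$$

By Ref. [11], $G>1$ is therefore necessary and sufficient for some tensor power to beat the classical fidelity in standard teleportation, after local unitaries.

Third, there is a simple entropic test. The inequality $\varrho\le G\,\Gamma$ implies $\mathrm{Tr}\,\varrho(\ln\varrho-\ln\Gamma)\le\ln G$. Together with $-\mathrm{Tr}\,\varrho_A\ln\sigma\ge H(\varrho_A)$ and its analogue for Bob, this gives

$$
\ln G\ge\min\{H(\varrho_A),H(\varrho_B)\}-H(\varrho).
$$

So a state becomes faithful if both of its conditional entropies are negative.

*Deciding activation for qubits.—* According to Ref. [2], a two-qubit state is faithful if and only if

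$$
X_2(\varrho)=\varrho-\tfrac12(\varrho_A\otimes\mathbb 1+\mathbb 1\otimes\varrho_B)+\tfrac12\mathbb 1
$$

has an eigenvalue above $1/2$. This test turns out to settle the question for all tensor powers.

**Observation 2.** *Let $\varrho$ be a two-qubit state. (a) If $F(\varrho)\ge1/2$, then $\min(g_0,g_1)=2F(\varrho)$, and $F(\varrho^{\otimes n})=F(\varrho)^n$ for all $n$. (b) If $F(\varrho)\le1/2$, then $\min(g_0,g_1)\le1$, and $\varrho$ is permanently unfaithful.*

The proof is given in Appendix B. It is known that a local channel can increase the singlet fraction of two qubits [12]. Since $g_0/2$ and $g_1/2$ are the best fidelities reachable with a channel on one side [6], part (a) shows that for $F\ge1/2$ at most one of the two parties can do so.

*Deciding activation for higher dimensions.—* Although $G$ describes arbitrarily many copies, it can be approximated with convex programs of polynomial size.

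**Observation 3.** *For an integer $q\ge2$, let $G_q$ be the minimum of $g_\theta$ over $\theta=0,1/q,\dots,1$. Then $G\le G_q\le d^{1/q}G$. Each of these $g_\theta$ is the value of an SDP with $O(\log q)$ matrix inequalities of size at most $2d_Ad_B$.*

To see this, write Eq. (4) with Schatten norms as

$$
g_\theta=\min\{\|P\|_{1/\theta}\|Q\|_{1/(1-\theta)}:\ P,Q\ge0,\ \varrho\le P\otimes Q\}.
$$

Changing $\theta$ by $\epsilon$ increases one of the norms by at most a factor $d^{|\epsilon|}$ and does not increase the other. This proves the first claim. Next, the inequality of the means gives

$$
g_\theta=\min\{\theta\,\mathrm{Tr}P+(1-\theta)\mathrm{Tr}Q:\ P,Q\ge0,\ \varrho\le P^\theta\otimes Q^{1-\theta}\}.
$$

Here $P^\theta\otimes Q^{1-\theta}$ is the weighted geometric mean of $P\otimes\mathbb 1$ and $\mathbb 1\otimes Q$. Fawzi and Saunderson [13] showed that, for a weight with denominator $q$, a lower bound on such a mean of $D\times D$ matrices can be expressed by $O(\log q)$ linear matrix inequalities of size at most $2D$. ∎

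The optimization over $\theta$ cannot be dropped. Let $k,m\ge2$. Let $\varrho_1$ consist of a maximally entangled state of rank $k$ together with a maximally mixed $m$-level system on Alice's side, and let $\varrho_2$ be the same state with the parties exchanged. We place them on locally orthogonal subspaces and take $\varrho=(\varrho_1\oplus\varrho_2)/2$. Appendix C shows that

$$
f(\varrho)=\frac km,\qquad G(\varrho)=\frac k{\sqrt m},\qquad g_0(\varrho)=g_1(\varrho)=\frac k2\Big(1+\frac1m\Big). \tag{8}
$$

For $m\ge k^2$ the state is permanently unfaithful, although $g_0,g_1>1$ and the reduction criterion is violated on both sides. For $k\le m<k^2$ it is unfaithful but can be activated, while $\varrho_1$ and $\varrho_2$ cannot. So the permanently unfaithful states do not form a convex set. For $m=k^2-1$, the number of copies needed diverges as $k\to\infty$.

*Further implications.—* Ref. [1] ends with the hypothesis that every entangled unfaithful state becomes faithful when combined with a suitable second unfaithful state. The end points of our family show that it is false.

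**Observation 4.** *(a) There is a permanently unfaithful $\varrho'$ such that $\varrho\otimes\varrho'$ is faithful if and only if $\max\{g_0(\varrho),g_1(\varrho)\}>1$. (b) For all states $\varrho,\varrho'$,*

$$
f(\varrho\otimes\varrho')\le[g_0(\varrho)+g_1(\varrho)]\,f(\varrho').
$$

*In particular, for $d\ge5$ the antisymmetric Werner state, which is entangled and unfaithful, is not activated by any unfaithful state.*

For (a), suppose first that $g_1(\varrho)>1$; the case $g_0(\varrho)>1$ is symmetric. Take an optimal $\chi$ in Eq. (5) and purify it to a vector $|\psi\rangle$, using an extra system of Bob of dimension $m=d_Ad_B$. Then $s_1(\psi)\le1$. Let $\varrho'$ consist of the maximally mixed state of that system and a maximally entangled pair of rank $m$. One has $g_1(\varrho')\le1$, so $\varrho'$ is permanently unfaithful. The target $|\psi\rangle\otimes\sum_{i=1}^m|ii\rangle$ gives $f(\varrho\otimes\varrho')\ge\mathrm{Tr}(\varrho\chi)>1$.

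Conversely, suppose that $\varrho\le\sigma\otimes\mathbb 1$ and $\varrho\le\mathbb 1\otimes\tau$ for some states $\sigma,\tau$. Weighted geometric means are monotone in both arguments [14], so $\varrho$ obeys Eq. (7) for every $\theta$. If $\varrho'$ obeys Eq. (7) for some $\theta$, then so does $\varrho\otimes\varrho'$.

For (b), choose $P,Q$ with $\varrho\le P\otimes\mathbb 1$, $\varrho\le\mathbb 1\otimes Q$, $\mathrm{Tr}P=g_1$ and $\mathrm{Tr}Q=g_0$. Eq. (3) for $\varrho'$ gives

$$
\varrho\otimes\varrho'\le f(\varrho')\big[(P\otimes\sigma')\otimes\mathbb 1+\mathbb 1\otimes(Q\otimes\tau')\big],
$$

and Eq. (2) applies. The antisymmetric state has norm $2/[d(d-1)]$. Hence $g_0+g_1\le4/(d-1)$, which is at most one for $d\ge5$. ∎

Finally, Ref. [2] used pure states to show that maximally entangled targets are not sufficient for certifying the Schmidt number. In Appendix D we bound the advantage of other targets for mixed states and show that it disappears on many copies.

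*Conclusion.—* We have characterized the bipartite states that become faithful on some number of copies. The condition is an operator inequality for one copy. The associated quantity $G$ determines the regularized singlet fraction and can be approximated by SDPs. For two qubits there is no activation, while in general the number of copies required is unbounded.

Some questions remain open. We do not know whether a qubit-qutrit state can be activated, or what the optimal prefactor in Eq. (6) is. For genuine multiparticle entanglement, the operators belonging to different cuts need not commute, and our argument does not apply.

## Appendix A: Detailed proof of Observation 1

It remains to prove the lower bound in Eq. (6). The argument does not use the normalization of $\varrho$. Since $G(\varrho)\le G(\varrho+\varepsilon\mathbb 1)$ and $f$ is continuous, it suffices to treat positive definite $\varrho$. We fix $n$ and $0<\eta<1/2$.

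**The minimizer.** For $\theta\in[\eta,1-\eta]$ and positive definite $P,Q$, define

$$
\Lambda(\theta,P,Q)=\big(\mathrm{Tr}P^{1/\theta}\big)^{\theta}\big(\mathrm{Tr}Q^{1/(1-\theta)}\big)^{1-\theta}\,\big\|(P\otimes Q)^{-1/2}\varrho\,(P\otimes Q)^{-1/2}\big\|. \tag{A1}
$$

This is invariant under rescaling $P$ or $Q$. So we may normalize $P=\sigma^\theta$ and $Q=\tau^{1-\theta}$ with states $\sigma,\tau$. Then $\Lambda$ is the smallest $\lambda$ with $\varrho\le\lambda P\otimes Q$, and hence $\Lambda\ge G$. Moreover,

$$
\Lambda\ge\lambda_{\min}(\varrho)\,[\lambda_{\min}(\sigma)\lambda_{\min}(\tau)]^{-\eta},
$$

which diverges if $\sigma$ or $\tau$ approaches a singular state. Therefore $\Lambda$ attains its minimum $\lambda\ge G$ at some $\theta$ and some invertible $\sigma,\tau$.

At this point let $\Gamma=P\otimes Q$ and $Y=\Gamma^{-1/2}\varrho\,\Gamma^{-1/2}$. Let $E$ be the eigenspace of $Y$ for its largest eigenvalue $\lambda$.

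**Variation of the local operators.** For Hermitian $K,L$, put

$$
P_t=P^{1/2}e^{tK}P^{1/2},\qquad Q_t=Q^{1/2}e^{tL}Q^{1/2},\qquad Z=K\otimes\mathbb 1+\mathbb 1\otimes L .
$$

Since $P_t\otimes Q_t=\Gamma^{1/2}e^{tZ}\Gamma^{1/2}$, the last factor in Eq. (A1) becomes $\|e^{-tZ/2}Ye^{-tZ/2}\|$. By first-order degenerate perturbation theory, for $t\downarrow0$ this equals

$$
\lambda\big[1-t\min_\omega\mathrm{Tr}(\omega Z)\big]+o(t),
$$

where $\omega$ runs over the states supported in $E$. The logarithms of the first two factors have the derivatives $\mathrm{Tr}(\sigma K)$ and $\mathrm{Tr}(\tau L)$ at $t=0$. Minimality thus implies

$$
\mathrm{Tr}(\sigma K)+\mathrm{Tr}(\tau L)\ \ge\ \min_\omega\big[\mathrm{Tr}(\omega_AK)+\mathrm{Tr}(\omega_BL)\big]\quad\text{for all }K,L .
$$

So no hyperplane strictly separates $(\sigma,\tau)$ from the compact convex set of pairs $(\omega_A,\omega_B)$. Consequently, there is a state $\omega$ supported in $E$ with

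$$
\omega_A=\sigma,\qquad\omega_B=\tau. \tag{A2}
$$

**Variation of the weight.** At fixed $P$ and $Q$, differentiating Eq. (A1) gives

$$
\partial_\theta\ln\Lambda=H(\sigma)-H(\tau)=:\Delta .
$$

By minimality, $\Delta>0$ forces $\theta=\eta$, and $\Delta<0$ forces $\theta=1-\eta$. As $|\Delta|\le\ln d$, in all cases

$$
\theta\Delta\le\eta\ln d,\qquad-(1-\theta)\Delta\le\eta\ln d. \tag{A3}
$$

**Typical subspaces.** Set $\delta=2\sqrt n\,(1+\ln d)$. Let $\Pi_A$ project onto the eigenvectors of $\sigma^{\otimes n}$ with eigenvalues between $e^{-nH(\sigma)-\delta}$ and $e^{-nH(\sigma)+\delta}$. Define $\Pi_B$ in the same way from $\tau$, and let $\Pi=\Pi_A\otimes\Pi_B$.

The function $\ln^2x$ is concave for $x\ge e$. So the eigenvalues $p_i$ of $\sigma$ satisfy

$$
\sum_ip_i\ln^2p_i\le\sum_ip_i\ln^2(e/p_i)\le(1+\ln d)^2 .
$$

Chebyshev's inequality gives $\mathrm{Tr}(\Pi_A\sigma^{\otimes n})\ge3/4$, and likewise $\mathrm{Tr}(\Pi_B\tau^{\otimes n})\ge3/4$. With Eq. (A2) and the union bound,

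$$
\mathrm{Tr}(\Pi\,\omega^{\otimes n})\ge\tfrac12. \tag{A4}
$$

**The test operator.** Define

$$
a=\Pi_A(\sigma^{\otimes n})^{-\theta/2},\qquad b=\Pi_B(\tau^{\otimes n})^{-(1-\theta)/2},\qquad\chi=(a\otimes b)\,\omega^{\otimes n}(a\otimes b).
$$

From Eq. (A2) we obtain

$$
\chi_A\le\|b\|^2\,\Pi_A(\sigma^{\otimes n})^{1-\theta}\le e^{(1-\theta)(2\delta-n\Delta)}\mathbb 1,
$$

$$
\chi_B\le\|a\|^2\,\Pi_B(\tau^{\otimes n})^{\theta}\le e^{\theta(2\delta+n\Delta)}\mathbb 1 .
$$

By Eq. (A3), both marginals have norm at most $e^{2\delta}d^{\eta n}$.

Now let $\omega^{\otimes n}=\sum_jw_j|v_j\rangle\langle v_j|$ be a spectral decomposition with $w_j>0$. Each $v_j$ lies in $E^{\otimes n}$, so $Y^{\otimes n}\ge\lambda^n|v_j\rangle\langle v_j|$. Using convexity of the square and Eq. (A4),

$$
\mathrm{Tr}(\chi\varrho^{\otimes n})=\sum_jw_j\langle v_j|\Pi\,Y^{\otimes n}\Pi|v_j\rangle\ge\lambda^n\sum_jw_j\langle v_j|\Pi|v_j\rangle^2\ge\frac{\lambda^n}4 .
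$$

On the other hand, Eq. (3) for $X=\varrho^{\otimes n}$ gives

$$
\mathrm{Tr}(\chi\varrho^{\otimes n})\le f(\varrho^{\otimes n})\big(\|\chi_A\|+\|\chi_B\|\big)\le2e^{2\delta}d^{\eta n}f(\varrho^{\otimes n}).
$$

Hence $f(\varrho^{\otimes n})\ge\frac18e^{-2\delta}d^{-\eta n}G^n$. Letting $\eta\to0$ proves Eq. (6).

If $G\le1$, the upper bound shows that no tensor power is faithful. If $G>1$, the lower bound diverges with $n$. This proves the criterion (7). ∎

## Appendix B: Proof of Observation 2

We work in the magic basis [15]. It consists of $|m_0\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $|m_j\rangle=-i\sigma_j\otimes\mathbb 1|m_0\rangle$, where the $\sigma_j$ are the Pauli matrices. In this basis the maximally entangled states are, up to phases, the real unit vectors, and $SU(2)\times SU(2)$ acts as $SO(4)$.

Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. For $u,w\in\mathbb R^3$, let $A(u,w)$ be the real antisymmetric $4\times4$ matrix with $A_{0i}=u_i$ and $A_{jk}=w_i$. The multiplication rules of the Pauli matrices give

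$$
iA(u,u)=-(u\cdot\vec\sigma)\otimes\mathbb 1,\qquad iA(u,-u)=-\mathbb 1\otimes(u\cdot\vec\sigma)^T. \tag{B1}
$$

After a local unitary, the real part of $\varrho$ is diagonal:

$$
\varrho=\mathrm{diag}(e_0,e_1,e_2,e_3)+iA(u,w),\qquad e_0=\max_ae_a=F(\varrho).
$$

**Part (a).** Here $e_0\ge e_1+e_2+e_3$. Consider

$$
R_\pm=e_0\mathbb 1+iA(u,\pm u).
$$

By Eq. (B1), these have the forms $P\otimes\mathbb 1$ and $\mathbb 1\otimes Q$ with $\mathrm{Tr}P=\mathrm{Tr}Q=2e_0$. We claim that $\varrho\le R_+$ or $\varrho\le R_-$. This is a closed condition. By admixing a small amount of $\mathrm{diag}(\frac12,\frac16,\frac16,\frac16)$, we may therefore assume that all $e_a>0$.

With $\mu_i=e_0-e_i>0$, we have

$$
R_\pm-\varrho=\mathrm{diag}(0,\mu_1,\mu_2,\mu_3)+iA(0,\pm u-w).
$$

The first row and column vanish. Multiplying the remaining block on both sides by $\mathrm{diag}(\mu_i^{-1/2})$ gives a matrix with eigenvalues $1$, $1+\sqrt{T_\pm}$ and $1-\sqrt{T_\pm}$, where

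$$
T_\pm=\sum_i\frac{(\pm u_i-w_i)^2}{\mu_j\mu_k}.
$$

So it suffices to show that $(T_++T_-)/2\le1$. The assumption on $e_0$ yields

$$
\mu_j\mu_k=e_0(e_0-e_j-e_k)+e_je_k\ge e_0e_i+e_je_k .
$$

With $C_{ab}=A(u,w)_{ab}/\sqrt{e_ae_b}$, it follows that

$$
\frac{T_++T_-}2\le\sum_i\frac{u_i^2+w_i^2}{e_0e_i+e_je_k}\le\sum_i\max\{C_{0i}^2,C_{jk}^2\}. \tag{B2}
$$

Positivity of $\varrho$ means $\mathbb 1+iC\ge0$. Complex conjugation gives $\mathbb 1-iC\ge0$, so $\|C\|\le1$.

The maxima in Eq. (B2) select one index pair from each of $\{01,23\}$, $\{02,31\}$ and $\{03,12\}$. Any two selected pairs intersect, so the three pairs either share one index or form a triangle. In the first case, the sum is the squared length of a row of $C$. In the second, it is the squared norm of an antisymmetric $3\times3$ principal submatrix of $C$. Both are at most one, which proves the claim.

We now have $f\le G\le\min(g_0,g_1)\le2e_0=f$, so all these quantities are equal. Product targets give $f(\varrho^{\otimes n})\ge f(\varrho)^n$, and Eq. (6) gives the reverse inequality.

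**Part (b).** The case $f(\varrho)=1$ is contained in (a). Suppose that $f(\varrho)<1$, but $g_0(\varrho)>1$ and $g_1(\varrho)>1$. Let $\chi_0,\chi_1$ be optimal in the corresponding programs (5).

The numerical range of $\chi_0+i\chi_1$ is convex by the Toeplitz–Hausdorff theorem. Hence there is a pure state $|\varphi\rangle$ with the same expectation values of $\chi_0$ and $\chi_1$ as $\varrho$. Every state on the segment from $\varrho$ to $|\varphi\rangle\langle\varphi|$ then has $g_0>1$ and $g_1>1$.

Pure product states have $g_0=g_1=1$, so $|\varphi\rangle$ is entangled and $f(|\varphi\rangle\langle\varphi|)>1$. By continuity, some state on the segment has $f=1$. This contradicts (a). ∎

## Appendix C: An exactly solvable family

Let $|\phi_r^+\rangle$ be a maximally entangled state of rank $r$, and consider

$$
\xi=|\phi_r^+\rangle\langle\phi_r^+|\otimes\frac{\mathbb 1_a}a\otimes\frac{\mathbb 1_b}b,
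$$

where the $a$-level system belongs to Alice and the $b$-level system to Bob. From $\xi\le\mathbb 1/(ab)$ we get $g_1\le r/b$ and $g_0\le r/a$. Choosing $\chi\propto\xi$ in Eq. (5) shows that both are equalities. The target $|\phi_r^+\rangle\otimes|\phi^+_{\min(a,b)}\rangle$ then shows that $f(\xi)=r/\max(a,b)$.

The functions $f$, $g_0$ and $g_1$ are additive on direct sums with locally orthogonal supports. For $f$, view a target with $s_1\le1$ as a matrix of norm at most one. Its diagonal blocks have the same property, and optimal blocks can be assembled into a block-diagonal target. For $g_0$ and $g_1$, one restricts and assembles the dominating local operators in the same way.

The $n$th tensor power of $\varrho=(\varrho_1\oplus\varrho_2)/2$ is such a sum of $2^n$ blocks, each with weight $2^{-n}$. A block with $j$ factors $\varrho_1$ has $r=k^n$, $a=m^j$ and $b=m^{n-j}$. Thus

$$
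f(\varrho^{\otimes n})=\Big(\frac k2\Big)^n\sum_{j=0}^n\binom nj\,m^{-\max(j,\,n-j)}. \tag{C1}
$$

This is at most $(k/\sqrt m)^n$. For even $n$, the central term alone is at least $(k/\sqrt m)^n/(n+1)$. Observation 1 therefore gives $G=k/\sqrt m$. The other values in Eq. (8) follow from the case $n=1$.

Finally, take $m=k^2-1$, so that $G>1$. For fixed $n$ and $k\to\infty$, Eq. (C1) tends to zero if $n$ is odd and to $2^{-n}\binom n{n/2}\le1/2$ if $n$ is even. So no fixed number of copies suffices for activation in all dimensions.

## Appendix D: Schmidt number witnesses

A target $|\psi\rangle$ certifies a Schmidt number larger than $\ell$ if

$$
\langle\psi|\varrho|\psi\rangle>\beta_\ell,\qquad\beta_\ell=\sum_{i\le\ell}s_i^2
$$

[1,2]. Let $N(\varrho)$ be the largest Schmidt number that any target certifies, with $N=1$ for unfaithful states. For $d_A=d_B$, maximally entangled targets certify exactly $\lceil f(\varrho)\rceil$. For a pure state, in contrast, $N$ is the Schmidt rank, which can be much larger [2]. For mixed states the gap is limited.

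**Observation 5.** *If $\varrho$ is not pure, then*

$$
\lceil f(\varrho)\rceil\le N(\varrho)\le\left\lceil\frac{f(\varrho)}{1-\|\varrho\|}\right\rceil. \tag{D1}
$$

*Consequently, $N(\varrho^{\otimes n})^{1/n}\to\max\{1,G(\varrho)\}$.*

The lower bound follows from $\beta_\ell\le\ell s_1^2$, applied to an optimal target in Eq. (1).

For the upper bound, split $|\psi\rangle=|x\rangle+|y\rangle$ in its Schmidt basis, where $|y\rangle$ has the coefficients $\min(s_i,s_\ell)$. Since $(s_i-s_\ell)^2+s_\ell^2\le s_i^2$ for $i\le\ell$, we have $\langle x|x\rangle+\ell s_\ell^2\le\beta_\ell$. The triangle and Cauchy–Schwarz inequalities give

$$
\sqrt{\langle\psi|\varrho|\psi\rangle}\le\sqrt{\|\varrho\|\,\langle x|x\rangle}+\sqrt{f(\varrho)}\,s_\ell\le\sqrt{\|\varrho\|+f(\varrho)/\ell}\,\sqrt{\beta_\ell}.
$$

Detection thus requires $\ell<f(\varrho)/(1-\|\varrho\|)$, which proves Eq. (D1). The limit follows from Observation 1, because $\|\varrho^{\otimes n}\|=\|\varrho\|^n\to0$. ∎
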